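# QBF is PSPACE-complete at constant vertex integrity and treewidth two

Claude

*Autonomous unpublished manuscript*

## Abstract

The complexity of QBF parameterized by the treedepth, the vertex integrity, or the feedback vertex number of the primal graph has been open. We show that QBF is PSPACE-complete for constant values of each parameter. It remains so for 3-CNF formulas whose primal graph has treewidth two and splits into components of at most 13 vertices when two vertices are deleted. In this reduction the matrix depends only on the size of the input, and the instance is encoded entirely in the quantifier prefix. Two algorithms show that two deleted vertices are necessary. QBF is fixed-parameter tractable in the size of the largest 2-connected component, and it is solvable in polynomial time given a one-variable backdoor to 2-CNF.

## 1. Introduction

QBF asks whether a sentence $Q_1x_1\dots Q_nx_n.\,\varphi$ with a CNF matrix $\varphi$ is true. It is PSPACE-complete [11]. The *primal graph* $G$ has the variables as vertices, two being adjacent if they share a clause.

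The *vertex integrity* of $G$ is the minimum, over vertex sets $S$, of $|S|$ plus the size of the largest component of $G-S$. The *feedback vertex number* is the least $|S|$ for which $G-S$ is a forest. Bounded vertex cover number implies bounded vertex integrity, which implies bounded treedepth, which implies bounded pathwidth and treewidth.

### Previous results

- QBF is fixed-parameter tractable (FPT) in the vertex cover number [5, 9]. It is also FPT in treewidth plus the number of quantifier alternations [3, 4], and in prefix-dependent variants of treewidth, given a decomposition [5, 8].
- Atserias and Oliva [2], strengthening Pan and Vardi [10], proved PSPACE-completeness for constant pathwidth.
- Fichte, Ganian, Hecher, Slivovsky and Ordyniak [7] studied the parameters in between. They proved conditional lower bounds for the treedepth and feedback vertex number of the *incidence* graph, and gave FPT algorithms for three restricted forms of primal vertex integrity. They called primal treedepth and feedback vertex number "the main open questions left in our understanding of the problem's complexity landscape".
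- Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki [6] proved PSPACE-hardness for formulas with a two-variable backdoor to 2-CNF, Horn or affine formulas. They list feedback vertex number, vertex integrity and treedepth as prominent open problems. They also ask about one-variable backdoors to 2-CNF and affine formulas.

### New results

**Theorem 1.** *QBF is PSPACE-complete on formulas whose primal graph has treedepth at most 6 and has two vertices whose deletion leaves components of at most 7 vertices.*

Thus, unless P = PSPACE, QBF is not even in XP when parameterized by vertex integrity or treedepth.

**Theorem 2.** *QBF is PSPACE-complete on 3-CNF formulas whose primal graph has treewidth 2 and has two vertices whose deletion leaves components of at most 13 vertices.*

Treewidth 2 is optimal, because formulas of treewidth 1 are 2-CNFs and hence tractable [1]. Deleting two vertices is also optimal, by the next theorem. It extends the case of single-variable deletion sets from [7].

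**Theorem 3.** *QBF can be solved in time $2^b\,|\Phi|^{O(1)}$, where $b$ is the largest number of vertices in a block (biconnected component) of the primal graph of the input $\Phi$.*

We also find the exact threshold for the feedback vertex number.

**Theorem 4.**

*(a) QBF is PSPACE-complete on formulas of primal feedback vertex number at most 2.*

*(b) Sentences $\mathcal Q.(A\vee B)$, where $A$ and $B$ are 2-CNFs, can be evaluated in polynomial time. Hence QBF is in P for formulas with a one-variable backdoor to 2-CNF, for feedback vertex number at most 1, and for treedepth at most 3.*

Part (a) comes from observing that the "squishing" step of [6] preserves acyclicity. Repeated squishing creates unboundedly long paths, so it does not give bounded treedepth. Theorems 1 and 2 use a different method.

### The idea

Let $z$ be existential and quantified last, let $y$ be existential, and let $v$ be universal. The constraints $z=y$ and $z=v$ can be met together exactly when $y$ is quantified after $v$. So two gadgets that share only $z$ interact according to their positions in the prefix.

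With two such variables $z,z'$, and opposite orders for the two, a constant-size gadget can address one index among $m$. A chain of constant-size gadgets then forces the existential player to select the index of a true term of a DNF.

## 2. Conventions and the source problem

We view a quantified formula as a game. The existential player (∃, he) and the universal player (∀, she) assign their variables in prefix order, and ∃ wins if the matrix is satisfied. Moves that a strategy leaves unspecified are arbitrary. Each displayed constraint stands for an equivalent CNF on the same variables. Membership in PSPACE is clear throughout.

**Lemma 5.** *It is PSPACE-hard to evaluate sentences $\Psi=\mathcal Q.(T_1\vee\dots\vee T_m)$ in DNF with the following property. For every variable $x$ there are indices $j_0(x)<j_1(x)\le j_2(x)$ such that $\neg x$ occurs exactly in $T_{j_0(x)}$, and $x$ occurs exactly in $T_{j_1(x)}$ and $T_{j_2(x)}$.*

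*Proof.* Start with a quantified CNF. Replace each variable $x$ by copies $x^1,\dots,x^d$ with $d\ge2$, using each copy for at most one occurrence. Add the implications $x^1\to x^2,\ \dots,\ x^d\to x^1$. The copy $x^1$ takes the place of $x$ in the prefix, and the other copies are existential and innermost.

Every variable now has a literal $\lambda$ that occurs exactly once, while $\neg\lambda$ occurs once or twice. Choose one such $\lambda$ per variable. Replace its occurrence by a fresh innermost existential variable $t$, and put the clause $\lambda\vee\neg t$ at the front of the clause list. Both steps preserve truth.

Every variable now has one literal that occurs exactly once, in a front clause. The opposite literal occurs once or twice, in clauses that follow all front clauses. Negate the sentence and switch the signs of variables as needed. The lemma follows because PSPACE is closed under complement. ∎

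Thus $x=1$ falsifies $T_{j_0(x)}$, and $x=0$ falsifies $T_{j_1(x)}$ and $T_{j_2(x)}$.

## 3. Constant vertex integrity: proof of Theorem 1

Given $\Psi$ as in Lemma 5, we construct an equivalent formula $\Phi$.

### 3.1 The matrix

There are two existential variables $z,z'$, called the *hubs*.

**Links.** For $0\le i\le m$, link $i$ has existential variables $e_i,y_i,y'_i$ and universal variables $u_i,v_i,w_i,v'_i$. Its constraints are

$$
\begin{aligned}
e_i=0\ &\to\ z=y_i, &&\text{(L1)}\\
e_i=1\wedge u_i=0\ &\to\ (z=w_i\ \vee\ z'=y'_i), &&\text{(L2)}\\
e_i=1\wedge u_i=1\ &\to\ (z=v_i\ \vee\ z'=v'_i). &&\text{(L3)}
\end{aligned}
$$

Link $m+1$ has only the existential variables $e_{m+1},y_{m+1}$ and the constraint (L1). We add the unit clauses $e_0$, $e_1$ and $\neg e_{m+1}$.

**Variable gadgets.** Each variable $x$ of $\Psi$ gets six private existential variables $p_h,p'_h$ for $h=0,1,2$, and the constraints

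$$
\begin{aligned}
x=1\ &\to\ (z=p_0\ \vee\ z'=p'_0),\\
x=0\ &\to\ (z=p_h\ \vee\ z'=p'_h)\qquad(h=1,2).
\end{aligned}
$$

After the hubs are deleted, each component lies in one link or one variable gadget, so it has at most 7 vertices. Deleting also $e_i,u_i$ from a link, or $x$ from a variable gadget, leaves components of at most 2 vertices. So the treedepth is at most 6. The matrix depends only on the numbers of variables and terms of $\Psi$.

### 3.2 The prefix

Let $P_j$ be the set of variables $p_h$, taken over all gadgets $x$, for which $j_h(x)=j$. Define $P'_j$ in the same way from the $p'_h$, and put $P_{m+1}=\emptyset$. The prefix has five stages.

1. The prefix $\mathcal Q$ of $\Psi$.
2. First $\exists e_0$. Then, for $i=0,1,\dots,m$: $\ \exists e_{i+1}\,\forall u_i$.
3. First $\exists y_0$. Then, for $i=0,1,\dots,m$: $\ \exists y_{i+1}\,\forall v_i\,\exists P_{i+1}\,\forall w_i$.
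4. First $\exists y'_m$. Then, for $i=m,m-1,\dots,1$: $\ \exists y'_{i-1}\,\exists P'_i\,\forall v'_i$. Finally $\forall v'_0$.
5. $\exists z\,\exists z'$.

Write $\prec$ for the prefix order. For $1\le r\le m$ we have:

- **(O1)** $v_{r-1}\prec P_r\prec w_{r-1}\prec y_{r+1}\prec v_r$. All $y_i$ and $P_i$ with $i>r$ come after $w_{r-1}$.
- **(O2)** $y'_r$, $y'_{r-1}$ and $P'_r$ come before $v'_r$. All $y'_i$ with $i<r-1$, and all $P'_i$ with $i<r$, come after $v'_r$.

The next lemma describes what each player can achieve in stage 2.

**Lemma 6.**

*(a) ∀ can ensure that either a unit clause is violated, or some $r\in\{1,\dots,m\}$ satisfies*
$$e_{r-1}=e_r=1,\quad e_{r+1}=0,\quad u_{r-1}=0,\quad u_r=1.$$

*(b) For any $k\in\{1,\dots,m\}$, ∃ can ensure that some $r\in\{1,\dots,m\}$ satisfies all of the following:*

- *$e_i=1$ exactly for $i\le r$;*
- *$u_i=0$ for all $i<r-1$;*
- *$u_{r-1}=1$ or $r=k$.*

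*Proof.* (a) She plays $u_i=\neg e_{i+1}$. If the unit clauses hold, take the least $r$ with $e_{r+1}=0$.

(b) He sets $e_i=1$ exactly when $i\le k$ and $u_0=\dots=u_{i-2}=0$. These $u$-variables all precede $e_i$. Let $r$ be the last index with $e_r=1$, so that $1\le r\le k$. The first two properties are immediate. The third holds because $e_{r+1}=0$. ∎

### 3.3 If Ψ is false, then ∀ wins

She makes every term false in stage 1 and uses Lemma 6(a) in stage 2. We may assume the unit clauses hold. Since $T_r$ is false, there are $p\in P_r$ and $p'\in P'_r$ for which ∃ must satisfy all of

$$
z=y_{r+1},\qquad z=v_r\vee z'=v'_r,\qquad z=w_{r-1}\vee z'=y'_{r-1},\qquad z=p\vee z'=p'.
$$

By (O1) she can play $w_{r-1}=\neg p$ and $v_r=\neg y_{r+1}$. The first two constraints then force $z'=v'_r$.

- If $y_{r+1}=p$, the third constraint forces $z'=y'_{r-1}$. She plays $v'_r=\neg y'_{r-1}$.
- If $y_{r+1}\ne p$, the fourth constraint forces $z'=p'$. She plays $v'_r=\neg p'$.

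These moves are available by (O2), and in either case she wins.

### 3.4 If Ψ is true, then ∃ wins

He makes some term $T_k$ true in stage 1 and uses Lemma 6(b) with this $k$. This satisfies the unit clauses. In stage 5 he will set $z=Z$ and $z'=Z'$, where

$$
Z=\begin{cases}v_{r-1}&\text{if }u_{r-1}=1,\\ w_{r-1}&\text{if }u_{r-1}=0,\end{cases}
\qquad
Z'=\begin{cases}v'_r&\text{if }u_r=1,\\ y'_r&\text{if }u_r=0.\end{cases}
$$

He learns these values early enough for the following to hold.

- **(K1)** He knows $Z$ when he plays $y_i$ or $P_i$ with $i>r$. If $T_r$ is false, he also knows $Z$ when he plays $P_r$.
- **(K2)** He knows $Z'$ when he plays $y'_i$ with $i<r-1$, or $P'_i$ with $i<r$.

These follow from (O1) and (O2). For the second sentence of (K1), if $T_r$ is false then $r\ne k$. Hence $u_{r-1}=1$, and $Z$ is determined by $v_{r-1}\prec P_r$.

The choice of $Z$ satisfies link $r-1$, and the choice of $Z'$ satisfies link $r$. For $i>r$ we have $e_i=0$, and he plays $y_i=Z$. For $i<r-1$ we have $e_i=1$ and $u_i=0$, and he plays $y'_i=Z'$.

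Finally, consider a constraint of a variable gadget whose premise holds. Its variables $p_h\in P_j$ and $p'_h\in P'_j$ belong to a false term $T_j$. He plays $p_h=Z$ if $j\ge r$, and $p'_h=Z'$ if $j<r$. All constraints are now satisfied, which proves Theorem 1. ∎

## 4. Treewidth two: proof of Theorem 2

We keep all variables of Section 3, their order, the unit clauses, and link $m+1$. We replace the other constraints by series-parallel gadgets.

### 4.1 The new gadgets

**Links.** Each link $i\le m$ gets six more existential variables. The variable $f_i$ is quantified between stages 2 and 3. The variables $s_i,t_i,a_i,b_i,c_i$ are quantified in stage 5. Omitting the index $i$, the constraints are:

$$
\begin{aligned}
&e=0\to z=y, && e=1\to z=s, &&\text{(M1)}\\
&s=t\oplus v, && &&\text{(M2)}\\
&a=1\to t=w, && a=0\to (t\vee w), &&\text{(M3)}\\
&u=0\to a\ge b, && u=1\to a\le b, &&\text{(M4)}\\
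&b=1\to c=v', && b=0\to (c\vee v'), &&\text{(M5)}\\
&f=0\to z'=c, && f=1\to c=1,\quad f=1\to z'=y'. &&\text{(M6)}
\end{aligned}
$$

**Variable gadgets.** Write $j_h=j_h(x)$. The gadget of $x$ gets five more existential variables. The variable $q$ is added to $P_{j_0+1}$. The variables $\alpha,\beta,\gamma_1,\gamma_2$ are quantified in stage 5. The constraints are:

$$
\begin{aligned}
&\alpha=1\to z=p_0, && \alpha=0\to z=q, &&\text{(N1)}\\
&x=0\to\alpha=\beta, && x=1\to(\alpha\vee\beta), &&\text{(N2)}\\
&\beta=1\to z'=p'_0, && &&\text{(N3)}\\
&\gamma_h=0\to\beta=p_h, && \gamma_h=1\to z'=p'_h\quad(h=1,2). &&\text{(N4)}
\end{aligned}
$$

Every constraint has at most three variables, so the matrix is a 3-CNF. Apart from the hubs, a link has at most 13 variables and a variable gadget has 12.

To bound the treewidth, we give an elimination order in which each vertex has at most two neighbours when eliminated.

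- In a link $i\le m$, eliminate $y,y',u,v,w,v'$ and then $e,f$. This leaves the path $z,s,t,a,b,c,z'$.
- In a variable gadget, eliminate $x$, $q$ and all $p_h,p'_h$, and then $\gamma_1,\gamma_2$. This leaves the path $z,\alpha,\beta,z'$.
- Eliminate the interior vertices of these paths, then $y_{m+1},e_{m+1}$, and finally the hubs.

So the treewidth is at most 2.

### 4.2 If Ψ is false, then ∀ wins

She plays stages 1 and 2 as in Section 3.3 and obtains $r$.

**Claim.** There is a value $\pi$ known before $w_{r-1}$ is played, and a value $\pi'$ known before $v'_r$ is played, such that the matrix forces $z=\pi\vee z'=\pi'$.

To see this, take a variable $x$ that falsifies $T_r$.

- Suppose $x=1$, so $r=j_0$. Take $\pi=p_0$ and $\pi'=p'_0$. If $z\ne p_0$, then $\alpha=0$, so $\beta=1$, so $z'=p'_0$.
- Suppose $x=0$, so $r=j_h>j_0$ for some $h\in\{1,2\}$. Take $\pi=p_0$ if $p_h=1$, and $\pi=q$ if $p_h=0$. All three variables lie in $P_1\cup\dots\cup P_r$. Take $\pi'=p'_h$. If $z\neq\pi$, then (N1) gives $\alpha\ne p_h$. Hence $\beta\ne p_h$ by (N2), and $z'=p'_h$ by (N4).

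This proves the claim. She now plays

$$v_{r-1}=0,\quad w_{r-1}=\neg\pi,\quad v_r=y_{r+1},\quad w_r=0,\quad v'_{r-1}=0.$$

It remains to choose $v'_r$. We work out what any satisfying assignment must look like. Link $r+1$ gives $z=y_{r+1}$.

In link $r$ we have $t=z\oplus v_r=0$ and $w=0$. So (M3), (M4) and (M5) give in turn $a=1$, $b=1$ and $c=v'_r$. If $f_r=1$, she wins by playing $v'_r=0$. We may therefore assume $f_r=0$, which forces $z'=v'_r$.

In link $r-1$ we have $t=z$. If $z=\pi$, then $t\ne w$, which gives in turn $a=0$, $b=0$ and $c=1$. Then (M6) forces $z'=\theta$, where $\theta=1$ if $f_{r-1}=0$ and $\theta=y'_{r-1}$ otherwise.

Thus the matrix forces $z'=\theta$ if $y_{r+1}=\pi$, and $z'=\pi'$ otherwise. She knows this forced value before she plays $v'_r$. She gives $v'_r$ the opposite value and wins.

### 4.3 If Ψ is true, then ∃ wins

For all $t,w$, some value of $a$ satisfies (M3): take $a=1$ if $t=w$, and $a=0$ otherwise. Likewise, for all $c,v'$, some value of $b$ satisfies (M5). This gives two ways to satisfy a link.

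**Left mode.** Set $f=0$ and $c=z'$, and choose $b$ to satisfy (M5).

- If $u=0$, set $a=1$, $t=w$ and $s=v\oplus w$.
- If $u=1$, set $a=0$, $t=1$ and $s=\neg v$.

Only (M1) remains. It requires $z=s$ if $e=1$, and $z=y$ if $e=0$.

**Right mode**, used when $e=1$. Set $s=z$ and $t=z\oplus v$, and choose $a$ to satisfy (M3).

- If $u=0$, set $b=0$, $c=1$ and $f=1$. Only $z'=y'$ remains.
- If $u=1$, set $b=1$, $c=v'$ and $f=0$. Only $z'=v'$ remains.

He plays stages 1 and 2 as in Section 3.4. He uses left mode for link $r-1$ and for the links $i$ with $r<i\le m$. He uses right mode for link $r$ and for the links $i<r-1$. The values $f_i$ are thus determined at the end of stage 2, as required.

Keep $Z'$ as before. Redefine $Z=\neg v_{r-1}$ if $u_{r-1}=1$, and $Z=v_{r-1}\oplus w_{r-1}$ otherwise. Properties (K1) and (K2) still hold. He plays $y_i=Z$ for $i>r$ and $y'_i=Z'$ for $i<r-1$, and finally $z=Z$ and $z'=Z'$. This satisfies every link.

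Now consider the gadget of a variable $x$.

*Case $j_0<r$.* He plays $p_0=1$, $q=0$ and $\alpha=z$, which satisfies (N1). By (K2) he can play $p'_0=Z'$, which satisfies (N3).

- If $x=1$, he sets $\beta=p_1=p_2=1$ and $\gamma_1=\gamma_2=0$.
- If $x=0$, he sets $\beta=z$. For $h=1,2$ the term $T_{j_h}$ is false. If $j_h\ge r$, he plays $p_h=Z$ and $\gamma_h=0$, using (K1). Otherwise he plays $p'_h=Z'$ and $\gamma_h=1$, using (K2).

*Case $j_0\ge r$.* By (K1) he can play $q=Z$. He sets $\beta=p_1=p_2=\gamma_1=\gamma_2=0$ and $\alpha=x$. If $x=1$, then $T_{j_0}$ is false, so (K1) also lets him play $p_0=Z$.

In both cases (N1)–(N4) hold. This proves Theorem 2. ∎

## 5. Cut vertices: proof of Theorem 3

**Lemma 7.** *Let $\Phi=\mathcal Q.(A\wedge B)$, where $A$ and $B$ share at most one variable $z$. By evaluating polynomially many sentences with matrix $A$, $A[z=0]$ or $A[z=1]$, we can either conclude that $\Phi$ is false or compute an equivalent sentence with matrix $B$, $B[z=0]$ or $B[z=1]$.*

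*Proof.* We may assume $\mathcal Q.A$ is true. A strategy for a formula can be taken to ignore variables that do not occur in it. If no variable is shared, or $z$ is universal, then strategies of ∃ for $A$ and $B$ can be played side by side, so $\Phi\equiv\mathcal Q.B$.

Let $z$ be existential. We use the following observation.

(†) Suppose that, at a position before $z$, ∀ wins the remaining games on $A[z=c]$ and on $B[z=1-c]$. Then she wins on $A\wedge B$, because the two games have disjoint variables.

Let $x_1,\dots,x_d$ be the variables preceding $z$. For $F\in\{A,B\}$ and $0\le t\le d$, obtain $F^{\exists t}$ and $F^{\forall t}$ from $\mathcal Q.F$ by moving $z$ to just after the first $t$ variables and giving it the indicated quantifier.

(‡) If $A^{\exists t}$ and $B^{\forall t}$ have the same truth value, then $\Phi$ has that value. The same holds with $A$ and $B$ exchanged.

Indeed, if both are true, ∃ feeds the value of $z$ chosen by his first strategy into his second. If both are false, ∀ follows her two strategies through $x_1,\dots,x_t$. She then wins both restrictions of $A$ and at least one restriction of $B$, so (†) applies.

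Now evaluate $\mathcal Q.A[z=0]$ and $\mathcal Q.A[z=1]$.

- *Only $\mathcal Q.A[z=c]$ is true.* Then $\Phi\equiv\mathcal Q.B[z=c]$. One direction follows by playing $z=c$, and the other from (†).
- *Both are false.* Let $t$ be least with $A^{\exists t}$ true, so $1\le t\le d$. Then $x_t$ occurs in $A$ and hence not in $B$. So $B^{\forall t}\equiv B^{\forall(t-1)}$. Applying (‡) at $t$ or at $t-1$ gives $\Phi\equiv B^{\forall t}$.
- *Both are true.* Let $t$ be greatest with $A^{\forall t}$ true. We claim $\Phi\equiv B^{\exists t}$. If $B^{\exists t}$ is true, apply (‡). If it is false and $t=d$, then $\mathcal Q.B$ is false. If it is false and $t<d$, then $x_{t+1}$ occurs in $A$, so $B^{\exists(t+1)}$ is false too, and (‡) applies at $t+1$. ∎

To prove Theorem 3, choose a block containing at most one cut vertex. Let $A$ consist of the clauses inside this block, and let $B$ be the rest. Every clause lies inside some block, so $A$ and $B$ share at most one variable. Apply Lemma 7, doing each evaluation by brute force on at most $b$ variables. This removes at least one variable and replaces the primal graph by a subgraph. Repeat until no variables remain. ∎

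## 6. Feedback vertex number: proof of Theorem 4

### 6.1 Hardness for two vertices

Call $\mathcal Q.(D_1\vee\dots\vee D_K)$ a *forest formula* if:

- each $D_i$ is a conjunction of atoms $\sigma=\tau$, where $\sigma$ is a variable and $\tau$ is a variable or a constant; and
- the occurrences of two-variable atoms, over all disjuncts, are the edges of a forest.

The DNF of Lemma 5 is a forest formula with no edges. The following step is the squishing lemma of [6] in the case of pairs.

Let $K\ge5$, and let $k$ be least with $\binom k2\ge K$. Then $4\le k<K$ and $k\le\sqrt{2K}+2$. Pad with disjuncts $x=0\wedge x=1$, and index the disjuncts as $D_{ab}$ with $1\le a<b\le k$.

We build conjunctions $E_1,\dots,E_k$. For each atom $\sigma=\tau$ of each $D_{ab}$, take a fresh variable $y$, put $\sigma=y$ into $E_a$, and put $y=\tau$ into $E_b$. Let $Y$ be the set of these fresh variables, and form

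$$\mathcal Q\ \exists Y\ \exists s_1\dots\exists s_k\ \forall w.\ \bigvee_{a=1}^k\,(E_a\wedge s_a=w).$$

After $Y$ is played, ∃ wins exactly when at least two of the $E_a$ hold. Moreover, $\exists Y(E_a\wedge E_b)$ is equivalent to $D_{ab}$, since a variable of $Y$ created for any other pair occurs at most once in $E_a\wedge E_b$. So truth is preserved.

The step subdivides edges, attaches leaves and adds a disjoint star. Hence the result is again a forest formula. The number of atoms grows from $N$ to $2N+O(k)$. After $O(\log\log m)$ steps we have a forest formula of polynomial size with at most four disjuncts.

Add innermost existential variables $z,z'$, and map their four assignments onto the disjuncts. For each assignment, add clauses saying that it implies each atom of its disjunct. Deleting $z,z'$ from the primal graph leaves a forest. This proves part (a). ∎

### 6.2 Eliminating quantifiers from nested 2-CNFs

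Part (b) uses a standard property of 2-CNFs.

**(H)** If a 2-CNF together with a set of literals is unsatisfiable, then it is unsatisfiable together with at most two of those literals.

An existential projection of a 2-CNF is a 2-CNF, computable in polynomial time. We store it as its set of implied clauses of size at most two.

A *nested list* with $h$ levels consists of 2-CNFs $C_h\models\dots\models C_1$ and a disjunction of *pieces* $C_j\wedge T$, where each $T$ is a set of literals.

**Lemma 8.** *Fix $h$ and $N$. Any sequence of quantifiers can be eliminated in polynomial time from a nested list with $h$ levels and at most $N$ pieces. The result is a nested list whose levels are the existential projections of the $C_j$. Its number of pieces is bounded by a function of $h$ and $N$, and is at most one if $N=1$.*

*Proof.* Let $\mathrm{cl}_C(T)$ be the set of literals implied by $C$ together with at most one literal of $T$. This operator preserves unions. If $C\wedge T$ is satisfiable, then by (H) it gives all literals implied by $C\wedge T$. Initially and after every step, we drop unsatisfiable pieces and replace each $T$ by its closure.

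Let $x$ be the variable to be eliminated. Write $C'=\exists x\,C$, and write $T^-$ for $T$ without its literals on $x$. Let $D=C\wedge T$ be a piece. Then (H) gives $\exists x\,D\equiv C'\wedge T^-$, which handles existential $x$.

For a literal $\ell$ on $x$, let $D[\ell]$ be the result of making $\ell$ true. It is false if $\neg\ell\in T$. Otherwise (H) gives

$$D[\ell]\equiv C'\wedge\big(T\cup\mathrm{cl}_C(\{\ell\})\big)^-. \tag{1}$$

For universal $x$, the result is the disjunction of $D[\neg x]\wedge E[x]$ over all ordered pairs of pieces. By (1), each such conjunction is false or is a piece at the higher of the two levels.

Suppose that the level of $D$ is at most that of $E$, and that the literal set of $D$ does not mention $x$. By nesting, $D[\ell]\wedge E[\neg\ell]$ implies $D[\ell]\wedge D[\neg\ell]$. We discard all such pairs with $D\ne E$.

Call a step *active* if $x$ is universal and some literal set mentions $x$. An inactive step does not increase the number of pieces, and an active step at most squares it. It remains to bound the number of active steps.

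Let $\mu_j$ be the number of distinct unions of nonempty families of literal sets at level $j$. Define

$$g_j(U)=\mathrm{cl}_{C'_j}\big((U\cup L_j)^-\big),$$

where $L_j=\mathrm{cl}_{C_j}(\{x,\neg x\})$ for universal $x$ and $L_j=\emptyset$ for existential $x$. The map $g_j$ preserves unions. In an inactive step, every new set at level $j$ is the image under $g_j$ of an old one. So no $\mu_j$ increases.

In an active step, let $i$ be the lowest level with a set that mentions $x$. For $j<i$, the same argument shows that $\mu_j$ does not increase. Each new set at level $i$ is $g_i(U)$, where $U$ is a union of old level-$i$ sets containing both or neither of $x,\neg x$. Unions of such sets $U$ have the same property. An old set that mentions $x$ does not. Hence $\mu_i$ strictly decreases.

So the vectors $(\mu_1,\dots,\mu_h)$ after successive active steps decrease lexicographically. After the $a$-th active step, their entries are at most $2^{N^{2^a}}$. The sequences with these two properties form a finitely branching tree with no infinite branch. By König's lemma, their length is bounded in terms of $h$ and $N$. ∎

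### 6.3 Two 2-CNF disjuncts

Let $\Phi=Q_1x_1\dots Q_nx_n.(A\vee B)$. A *position* is an assignment to an initial segment of the variables. A formula $F\in\{A,B\}$ is *lost* at a position if ∀ wins the remaining game on $F$ alone.

Using [1], we may assume that $A$ and $B$ are both lost at the start, since otherwise $\Phi$ is true. We may then assume that both are satisfiable, since otherwise $\Phi$ is false.

**Threats.** An *$F$-threat* at a position is a set $X$ of unplayed universal variables such that ∀ can falsify $F$ even if ∃ plays all other remaining variables. Three facts are immediate.

- $F$ is lost exactly when there is an $F$-threat.
- A threat survives any move on a variable outside it.
- If an $A$-threat and a $B$-threat are disjoint, then ∀ wins on $A\vee B$.

Aspvall, Plass and Tarjan [1] showed the following. If a quantified 2-CNF is false and its matrix is satisfiable, then the matrix implies either a non-tautological clause of at most two universal literals, or an equivalence between a universal literal and an earlier existential variable.

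Apply this to $F[\rho]$ and use (H). It follows that if $F$ is lost at $\rho$ and $F[\rho]$ is satisfiable, then there is a threat of one of two forms.

- **(T1)** The unplayed variables of a non-tautological clause of size at most two implied by $F$. The played literals of the clause are false, and its unplayed literals are universal.
- **(T2)** A set $\{u\}$, where $F$ implies that a literal of $u$ is equivalent to an earlier unplayed existential variable.

(If $F[\rho]$ implies such an equivalence but $F$ does not, then (H) shows that $F[\rho]$ implies a literal of $u$. This gives (T1).)

Compute initial threats $U_A,U_B$ of size at most two, and put $S=U_A\cup U_B$. We enlarge $S$ to a set $K$. For each $F\in\{A,B\}$ and each literal $\ell$ over $S$, add the last universal variable $u\ne\mathrm{var}(\ell)$ such that $F$ implies $\ell\vee u$ or $\ell\vee\neg u$, if there is one. Then $|K|\le20$.

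Call a position *undecided* if, at it and at all its predecessors, ∃ wins on $A\vee B$ while both $A$ and $B$ are lost. A variable is *pivotal* at such a position if it lies in every $A$-threat or in every $B$-threat.

**Lemma 9.** *Every variable that is pivotal at an undecided position belongs to $K$.*

*Proof.* Let $u\notin S$ be such a variable. Take the first position $\rho$ of the play at which $u$ is pivotal, say for $A$. Since $u\notin U_A$, this is not the initial position. Let $\rho'$ be its predecessor, and let $s$ be the variable just played.

At $\rho'$ there is an $A$-threat avoiding $u$. It does not survive the move, so it contains $s$, and $s$ is universal. There is also a $B$-threat at $\rho'$ avoiding $u$. Since ∃ wins from $\rho'$, the set $\{u\}$ is not an $A$-threat at $\rho'$.

The empty set is not an $A$-threat at $\rho$, so $A[\rho]$ is satisfiable. Take an $A$-threat at $\rho$ of form (T1) or (T2). It contains $u$. It cannot have form (T2), come from a unit clause, or come from a clause whose other variable precedes $s$. Each of these would make $\{u\}$ an $A$-threat at $\rho'$.

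So it comes from a clause $\ell\vee u$ or $\ell\vee\neg u$ in which $\mathrm{var}(\ell)$ is $s$ or is unplayed. In both cases $\mathrm{var}(\ell)$ is universal. Then $\{\mathrm{var}(\ell),u\}$ is an initial $A$-threat and must meet $U_B$. Hence $\mathrm{var}(\ell)\in S$.

If the variable added to $K$ for $A$ and $\ell$ came later than $u$, its clause would give an $A$-threat at $\rho$ avoiding $u$. So that variable is $u$. ∎

**The algorithm.** Let $A_t=Q_{t+1}x_{t+1}\dots Q_nx_n.A$, and define $B_t$ likewise. Put

$$H_t=(\exists x_{t+1}\dots\exists x_n\,A)\wedge(\exists x_{t+1}\dots\exists x_n\,B).$$

Let $R_n$ be false, and define

$$
R_{t-1}=\begin{cases}
Q_tx_t.\,R_t & \text{if }x_t\notin K,\\
\forall x_t.\,\big(R_t\vee(A_t\wedge H_{t-1})\vee(B_t\wedge H_{t-1})\big)&\text{if }x_t\in K.
\end{cases}
$$

By backward induction, ∃ wins from every position satisfying $R_t$.

Conversely, every undecided position of length $t$ satisfies $R_t$, again by backward induction. There are none of length $n$. Let $\rho$ be undecided of length $t-1$.

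- If $x_t$ is existential, a winning successor of $\rho$ is undecided, so it satisfies $R_t$.
- If $x_t$ is universal, each successor is undecided or satisfies $A_t\vee B_t$. In the latter case $x_t$ is pivotal at $\rho$, so $x_t\in K$ by Lemma 9. Also $\rho$ satisfies $H_{t-1}$, since otherwise the empty set would be a threat and ∀ would win.

In both cases $\rho$ satisfies $R_{t-1}$. Hence $\Phi\equiv R_0$.

We compute each $R_t$ as a nested list whose levels are projections of formulas $H_{t'}$ with $t'\ge t$. Lemma 8 handles each stretch of variables outside $K$.

Consider a step with $x_t\in K$. The one-piece case of Lemma 8 expresses $A_t$ as the projection of $A$ together with a set of literals, or as false. By (1), each restriction of $A_t\wedge H_{t-1}$ to a value of $x_t$ is therefore false or of the form $H_{t-1}\wedge T$. The same holds for $B$. The projections of the old levels all imply $H_{t-1}$.

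Expanding $\forall x_t$ thus turns a nested list with $N$ pieces into one with at most $(N+2)^2$ pieces and one new lowest level, $H_{t-1}$. There are at most 20 such steps. So the number of pieces is bounded by an absolute constant throughout, and $R_0$ is computed in polynomial time.

**Consequences.** A one-variable backdoor to 2-CNF is a variable $z$ such that $\varphi[z=0]$ and $\varphi[z=1]$ are 2-CNFs. In that case

$$\varphi\equiv(\varphi[z=0]\wedge\neg z)\vee(\varphi[z=1]\wedge z),$$

so the algorithm applies. A feedback vertex set of size one is such a backdoor. In a graph of treedepth at most 3, every component has feedback vertex number at most one, and components can be evaluated separately. This proves part (b). ∎

**Remark.** The affine half of the question in [6] has a shorter answer. A linear system over $\mathbb F_2$ that involves $u$ can be written as $D\wedge(u=f)$, with $D$ and $f$ free of $u$. Eliminating $\exists u$ drops the last equation. Eliminating $\forall u$ from a disjunction replaces the $d$ systems that involve $u$ by the $\binom d2$ systems $D\wedge D'\wedge(f\ne f')$. We have $\binom d2\le d$ for $d\le3$, and Gaussian elimination keeps the systems small. So up to three affine disjuncts, and in particular one-variable affine backdoors, can be handled in polynomial time. Four disjuncts are PSPACE-hard [6].

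## 7. What remains open

Unless P = PSPACE, the thresholds above are exact for treewidth, for feedback vertex number, and for the number of vertices deleted to leave bounded components. For treedepth, the values 4 and 5 remain open. We do not claim that the component sizes 7 and 13 are optimal.
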